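\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\T}{{\cal T}}
\newcommand{\ex}[1]{\stackrel{#1}{\Longrightarrow}}

\title{The Exact Succinctness of\\ Semantically-Deterministic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automaton is \emph{semantically deterministic} (SD) if all the states that it can reach on the same word have the same language. Abu Radi and Kupferman described SD B\"uchi and co-B\"uchi automata with $3n+3$ states, over alphabets that grow with $n$, for which equivalent deterministic or history-deterministic automata need $2^n$ states. They also showed that complementation is exponential.

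We find the exact blow-ups. For SD B\"uchi and co-B\"uchi automata with $n\geq 4$ states and transition-based acceptance, determinization, history-determinization, and complementation each cost exactly $2^n-1$ states. The lower bounds hold over two letters against parity automata, and over three letters against automata with an arbitrary Muller condition on transitions. The latter statement is false over two letters, where $2^n-2$ states always suffice for complementation, although all the blow-ups remain $(1-o(1))2^n$. For co-B\"uchi automata, $2^n-1$ is also the cost of a translation to good-for-MDPs automata. With state-based acceptance, the exact blow-up is $2^{n-1}$, for $n\geq 5$.
\end{abstract}

\section{Introduction}

A basic question about \emph{nondeterminism} is how many states it can save. For automata on finite words the answer is known exactly. The subset construction \cite{RS59} produces $2^n$ states, and that many may be needed over two letters, even for a nondeterministic automaton that recognizes the complement \cite{Jir05}.

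For automata on infinite words, applications have led to several restricted forms of nondeterminism. The choices of a \emph{history-deterministic} (HD) automaton can be made on the fly, which suffices for solving games \cite{HP06}. The choices of a \emph{good-for-MDPs} (GFM) automaton can be made on the fly when the input is generated by a finite Markov decision process \cite{HPSSTW20}. A \emph{semantically deterministic} (SD) automaton may choose only among states that have the same language \cite{KS15,AKL21}. Thus, no single choice can hurt it, although infinitely many choices can.

Abu Radi and Kupferman \cite[Theorems 3.3 and 4.3]{AK23} proved that SD B\"uchi and co-B\"uchi automata are exponentially more succinct than deterministic and HD ones. In terms of the number $n$ of states of the SD automaton, their lower bounds are of order $2^{n/3}$, over alphabets of size linear in $n$. They also noted that a result of Kupferman and Leshkowitz \cite{KL20} gives a bound of $2^n/(4n)$ against deterministic B\"uchi automata, and the square root of this bound against HD ones. For co-B\"uchi automata, the HD automata of Kuperberg and Skrzypczak \cite{KS15} give a bound of order $2^{n/2}/n$ against deterministic automata. For complementation, the bounds in \cite[Theorems 3.4 and 4.4]{AK23} are $2^{\Omega(n)}$. Exponential gaps are known also for the related classes of GFM and stochastically resolvable automata \cite{ST23,HPT25}.

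In this paper we close the gaps between these bounds and the subset construction. We study three translations of an SD automaton: to an equivalent deterministic automaton, to an equivalent HD automaton, and to an unrestricted nondeterministic automaton for the complement. We call the resulting automaton the \emph{target}. The \emph{blow-up} of a translation is the maximum, over all given automata with $n$ states, of the least number of states of a target.

\begin{theorem}\label{main}
Let $n\geq 4$. The following hold for each of the three translations, both for SD B\"uchi and for SD co-B\"uchi automata with transition-based acceptance.
\begin{enumerate}
\item Over every alphabet with at least two letters, the blow-up for parity targets is exactly $2^n-1$.
\item Over every alphabet with at least three letters, the blow-up for Muller targets is exactly $2^n-1$.
\end{enumerate}
The upper bounds are attained by deterministic targets whose acceptance condition is of the given type or, in the case of complementation, of the dual type.
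\end{theorem}

Our Muller conditions refer to transitions and their size is not restricted. Hence, no Rabin, Streett, or Emerson--Lei condition saves even one state. One would like to merge the two parts of Theorem~\ref{main} into a statement about two letters and all conditions. We show that the merged statement is false, and that it is true up to a lower-order term. Table~\ref{tab} summarizes the results. We do not know the exact values of the two entries that are given as intervals. Section~\ref{state} shows that for state-based acceptance the blow-up is $2^{n-1}$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l||c|c|c|}
\hline
 & Parity, $\geq 2$ letters & Muller, $\geq 3$ letters & Muller, $2$ letters\\ \hline\hline
B\"uchi: deterministic & $2^n-1$ & $2^n-1$ & $[2^n-O(1.62^n),\,2^n-1]$\\
or HD target & Theorem~\ref{b two} & Theorem~\ref{b three} & Theorem~\ref{b near}\\ \hline
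B\"uchi: & $2^n-1$ & $2^n-1$ & $[2^n-O(1.62^n),\,2^n-2]$\\
complementation & Theorem~\ref{b two} & Theorem~\ref{b three} & Theorems~\ref{b save}, \ref{b near}\\ \hline
co-B\"uchi: deterministic, & $2^n-1$ & $2^n-1$ & $2^n-1$\\
HD, or GFM target & Theorem~\ref{c det} & Theorem~\ref{c det} & Theorem~\ref{c det}\\ \hline
co-B\"uchi: & $2^n-1$ & $2^n-1$ & $2^n-2$\\
complementation & Theorem~\ref{c comp} & Theorem~\ref{c comp} & Theorem~\ref{c save}\\ \hline
\end{tabular}
\caption{Blow-ups for transition-based SD automata with $n\geq 4$ states. The columns give the acceptance condition of the target and the size of the alphabet. The upper bound $2^n-1$ is Proposition~\ref{upper}.}
\label{tab}
\end{table}

Let us explain what the proofs owe to earlier work. The upper bound $2^n-1$ uses known subset constructions \cite{MH84,KS15,AKL21,AK23}. Our main B\"uchi example is a shift register, whose language is a variant of the one in \cite[Theorem 3.4]{AK23}. HD B\"uchi automata can be smaller than deterministic ones \cite{CPT26}, so an exact bound for them needs its own argument. We use the connection between HD automata and memory in games \cite{DJW97,CCL22}, and a variant of fooling sets \cite{Bir92}. Our co-B\"uchi example is built around Wielandt's primitive matrix \cite{Wie50}, and, as in \cite{ST23}, the bound for GFM automata comes from a Markov chain.

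The most involved case is the complementation of co-B\"uchi automata. There, we construct a word that leads the subset construction through all sets of states, such that one additional state at any of the marked positions prevents it from ending in the empty set. Related questions on finite words are studied by Kao, Rampersad, and Shallit \cite{KRS09}, and by Ryzhikov \cite{Ryz24}, who shows that over $n$ letters, reaching the empty set may take $2^n-1$ steps.

\section{Preliminaries}

\subsection{Languages and Automata}

An \emph{automaton} $\A$ has an alphabet $\Sigma$, a finite set $Q$ of states, a nonempty set of initial states, a finite set of transitions, and an acceptance condition. Each transition has a source, a letter, and a destination, and parallel transitions are allowed. As in \cite{AK23}, automata are \emph{total}: every state has an outgoing transition on every letter. We write $|\A|$ for the number of states, $\delta(S,u)$ for the set of states in which paths from $S\subseteq Q$ labeled $u$ end, and $\A^q$ for $\A$ with $q$ as its only initial state. A \emph{cycle} is a nonempty closed path, not necessarily simple. A \emph{run} is an infinite path from an initial state.

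For an infinite path $r$, let $\mathit{inf}(r)$ be the set of transitions that it traverses infinitely often. A \emph{B\"uchi} condition is a set $\alpha$ of transitions, and $r$ is accepting if $\mathit{inf}(r)\cap\alpha\neq\emptyset$. A \emph{co-B\"uchi} condition requires $\mathit{inf}(r)\cap\alpha=\emptyset$. A \emph{parity} condition assigns natural numbers, called priorities, to the transitions, and requires the largest priority in $\mathit{inf}(r)$ to be even. It generalizes both previous conditions. A \emph{Muller} condition is an arbitrary family of sets of transitions, to which $\mathit{inf}(r)$ must belong. The language $L(\A)$ consists of the words that label accepting runs, and an automaton \emph{complements} $\A$ if its language is $\Sigma^\omega\setminus L(\A)$.

Following \cite{AK23}, tNBW and tNCW stand for nondeterministic B\"uchi and co-B\"uchi automata, and tDBW and tDCW for deterministic ones. We omit the ``t'' when $\alpha$ is a set of states, in which case acceptance refers to the states visited infinitely often.

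\begin{proposition}\label{path}
If $r$ is an accepting run of a Muller automaton $\T$, and $x$ labels a finite path in $\mathit{inf}(r)$, then $\T$ accepts a word in which $x$ occurs infinitely often.
\end{proposition}

\begin{proof}
As $\mathit{inf}(r)$ is strongly connected, the path extends to a cycle whose set of transitions is $\mathit{inf}(r)$. A run that reaches this cycle and repeats it forever is accepting.
\end{proof}

\subsection{SD, HD, and GFM Automata}

States $p$ and $q$ are \emph{equivalent} if $L(\A^p)=L(\A^q)$. The automaton $\A$ is \emph{SD} if its initial states are equivalent and, for every state $q$ and letter $\sigma$, the states in $\delta(q,\sigma)$ are equivalent. In this case, every state that is reachable on a word $u$ has the language $\{w: uw\in L(\A)\}$, and the $\sigma$-successors of equivalent states are equivalent. We call $\A$ \emph{uniform} if all its states are equivalent. A uniform automaton is SD, and membership in its language is not affected by adding or removing a finite prefix.

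An automaton $\T$ is \emph{HD} if some strategy chooses an initial state, and then a transition for each input letter, as a function of the letters read so far, so that the resulting run is accepting for all words in $L(\T)$. It is \emph{GFM} if, in every finite Markov decision process labeled by letters, the maximal probability of generating a word in $L(\T)$ equals the maximal probability of generating an accepting run, when the scheduler also makes the choices of $\T$ on the fly \cite{HPSSTW20}. Deterministic automata are both HD and GFM.

A lower bound over some alphabet extends to larger alphabets: add copies of a letter to the example, and restrict a target to the original letters. We include the upper bound for completeness.

\begin{proposition}\label{upper}
Every SD-tNBW (SD-tNCW) $\A$ with $n$ states has an equivalent tDBW (tDCW), and hence a complementing tDCW (tDBW), with at most $2^n-1$ states. If $\A$ is not uniform, then $2^n-2$ states suffice.
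\end{proposition}

\begin{proof}
The states of the deterministic automaton $\D$ are the nonempty sets of pairwise equivalent states, which gives both bounds. It starts in $\{q_0\}$, for an initial state $q_0$.

In the B\"uchi case, if some $\sigma$-transition in $\alpha$ leaves $S$, then $\D$ takes an $\alpha$-transition to $\{q\}$, where $q$ is the destination of one such transition. Otherwise, it moves to $\delta(S,\sigma)$. If $\D$ takes infinitely many $\alpha$-transitions, then paths between the successive singletons form an accepting run of $\A$. Otherwise, the state in the last of these singletons (or $q_0$) rejects the rest of the input. As $\A$ is SD, it rejects the input.

In the co-B\"uchi case, $\D$ moves from $S$ to the set of destinations of the $\sigma$-transitions that leave $S$ and are not in $\alpha$. If there are none, it \emph{resets}: it takes an $\alpha$-transition to the equivalence class that contains $\delta(S,\sigma)$. Suppose a run of $\A$ avoids $\alpha$ from some position on. After a later reset, the set of $\D$ always contains the state of this run, so there are no further resets. Conversely, if there are finitely many resets, K\"onig's lemma gives a path that avoids $\alpha$ on a suffix of the input. Its first state is equivalent to those reachable on the corresponding prefix, so $\A$ accepts.
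\end{proof}

\section{Semantically Deterministic B\"uchi Automata}

In this section we prove the bounds for SD-tNBWs. We start with some definitions. A finite or infinite word is \emph{quiet from} a set $S$ of states if no path that starts in $S$ and is labeled by it traverses $\alpha$. A finite word is \emph{forcing} if it is quiet from no state.

\begin{lemma}\label{uniform}
A tNBW $\A$ is uniform iff no infinite word that is quiet from some state labels an accepting path. In this case, $w\notin L(\A)$ iff some suffix of $w$ is quiet from some state. In particular, $\A$ accepts every word in which a forcing word occurs infinitely often.
\end{lemma}

\begin{proof}
If $\A$ is uniform, a word that is quiet from one state is rejected from it, and so from all states. Conversely, assume the condition holds. A word with a suffix that is quiet from some state is then rejected from all states. On any other word, every finite path can be extended to traverse $\alpha$ once more, so the word is accepted from all states.
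\end{proof}

For $n\geq 4$, let $\B_n$ be the tNBW over $\{a,b,c\}$ with states $1,\ldots,n$, initial state $1$, and transitions
\[
i\xrightarrow{a,b}i+1\ \text{ for } i<n,\qquad i\xrightarrow{a,c}1\ \text{ for all } i,\qquad n\xrightarrow{b}n .
\]
Only the last transition is in $\alpha$. Let $\B'_n$ be the restriction of $\B_n$ to $\{a,b\}$.

Let $V=\{a,b\}^n\setminus\{b^n\}$. For $x\in V$, let $S(x)=\{i: x[n+1-i]=a\}$, where $x[j]$ is the $j$-th letter of $x$. This is a bijection between $V$ and the nonempty sets of states.

\begin{lemma}\label{shift}
The automata $\B_n$ and $\B'_n$ are uniform. A word $x\in V$ is quiet from a set $S$ iff $S\subseteq S(x)$. A concatenation $x_1x_2\cdots$ of words in $V$ is accepted iff the sequence $x_1,x_2,\ldots$ is not eventually constant.
\end{lemma}

\begin{proof}
Let $w$ be quiet from a state $p$, and let $r$ be a path labeled $w$. If $r$ never takes a transition into state $1$, then $w$ ends with $b^\omega$, which contradicts its being quiet. So $r$ enters $1$, on the letter $a$ or $c$. All states can move to $1$ on this letter. Thus, from then on $r$ coincides with a path from $p$, and avoids $\alpha$. By Lemma~\ref{uniform}, the automata are uniform.

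On a word of length $n$, a path that takes a transition into $1$ has no time to traverse $\alpha$ afterwards. Therefore, a path from $i$ on $x$ can traverse $\alpha$ iff the letter $x[n+1-i]$, which it reads after moving straight to $n$, is $b$. This proves the second claim. Also, $\delta(q,x)\supseteq S(x)$ for every state $q$, with equality if $x$ is quiet from $q$. Hence, $x^\omega$ is quiet from $S(x)$, whereas $xy$ is forcing whenever $S(x)\not\subseteq S(y)$. If $x_1,x_2,\ldots$ is not eventually constant, then $S(x_k)\not\subseteq S(x_{k+1})$ for infinitely many $k$. The last claim follows.
\end{proof}

The next lemma is our tool against Muller targets. In the HD case, we change the label of an accepting run by repeating some of its cycles, which no Muller condition can detect.

\begin{lemma}\label{fool}
Let $\A$ be a uniform tNBW, and let $u_i,v_i$, for $1\leq i\leq N$, be nonempty finite words such that
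\begin{enumerate}
\item $\A$ rejects every infinite concatenation of words of the form $u_iv_i$, and
\item for all $i\neq j$, at least one of $u_iv_j$ and $u_jv_i$ is forcing.
\end{enumerate}
Then every Muller automaton that complements $\A$, and every HD Muller automaton equivalent to $\A$, has at least $N$ states.
\end{lemma}

\begin{proof}
Let $w=(u_1v_1\cdots u_Nv_N)^\omega$, and let $\T$ be an automaton with $|\T|<N$. For every path of $\T$ labeled $w$, the pigeonhole principle gives $i\neq j$ and a state $q$ such that the path is in $q$ infinitely often right after the factor $u_i$, and infinitely often right after the factor $u_j$. We name the indices so that $u_jv_i$ is forcing.

Assume that $\T$ complements $\A$, and apply this to an accepting run $r$ on $w$. Then $\mathit{inf}(r)$ contains a path labeled $u_jv_i$. By Proposition~\ref{path}, $\T$ accepts a word in $L(\A)$, a contradiction.

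Assume now that $\T$ is equivalent to $\A$ and has an HD strategy $f$. We build an input in phases. Given the word $h$ built so far, consider the path that $f$ takes on $w$ after reading $h$, and let $i,j,q$ be as above. Choose three positions of $w$, in increasing order, at which the path is in $q$: one after $u_j$, one after $u_i$, and one after $u_j$ again. The next phase is the prefix of $w$ up to the third position, followed by $v_i$. Every phase ends with one of finitely many forcing words, so the run of $f$ on the entire input is accepting.

In each phase, insert at the third position a copy of the cycle between the first two positions. The label of this cycle starts with $v_j$ and ends with $u_i$, so the label of the phase becomes a concatenation of words $u_kv_k$. The set of transitions used in each phase is unchanged. Thus, the new run is accepting, contradicting Condition~1.
\end{proof}

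\subsection{Succinctness and Complementation}

We start with two letters. We use the positional determinacy of parity games \cite{EJ91}: a player who wins from a position has a winning strategy whose moves depend only on the current position.

\begin{theorem}\label{b two}
Every parity automaton that complements $\B'_n$, and every HD parity automaton equivalent to $\B'_n$, has at least $2^n-1$ states.
\end{theorem}

\begin{proof}
Let $\T$ complement $\B'_n$. For each $x\in V$, an accepting run on $x^\omega$ gives a reachable state $q_x$ and a cycle from $q_x$ that is labeled by a power of $x$ and whose largest priority is even. If $q_x=q_y$ for $x\neq y$, then a run that alternates between the two cycles is accepting, contradicting Lemma~\ref{shift}. Hence, $|\T|\geq |V|=2^n-1$.

Now let $\T$ be HD and equivalent to $\B'_n$. Consider the following game, which starts in the initial state chosen by the HD strategy. In a state $q$, Eve \emph{forbids} a word $x\in V$. Adam then picks $y\in V\setminus\{x\}$, and Eve picks a path from $q$ labeled $y$, in whose last state the game continues. Eve wins if the resulting run is accepting. This is a finite parity game. By Lemma~\ref{shift}, Eve wins it by forbidding Adam's previous word and following the HD strategy. So she has a positional winning strategy, which forbids one word in each state. If $|\T|<|V|$, some $y\in V$ is never forbidden. Adam can then pick $y$ forever, and so $\T$ accepts $y^\omega$, a contradiction.
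\end{proof}

\begin{theorem}\label{b three}
Every Muller automaton that complements $\B_n$, and every HD Muller automaton equivalent to $\B_n$, has at least $2^n-1$ states.
\end{theorem}

\begin{proof}
Write $x\in V$ as $b^kay$, and let $u_x=cy$ and $v_x=x$. From every state, $u_x$ is quiet and leads to the set $S(x)$. By Lemma~\ref{shift}, the word $u_xv_x$ is quiet from every state, and hence so are all concatenations of such words. Also, $u_xv_{x'}$ is forcing whenever $S(x)\not\subseteq S(x')$. Thus, Lemma~\ref{fool} applies with $N=|V|$.
\end{proof}

\subsection{Muller Targets over Two Letters}

We show next that no other example can avoid the third letter in Theorem~\ref{b three}.

\begin{theorem}\label{b save}
Every SD-tNBW $\A$ over $\{a,b\}$ with $n\geq 2$ states has a complementing Muller automaton with at most $2^n-2$ states.
\end{theorem}

\begin{proof}
By Proposition~\ref{upper} we may assume that $\A$ is uniform, and clearly also that $\alpha\neq\emptyset$. Let $G$ be the graph on the nonempty subsets of $Q$ with a $\sigma$-edge from $S$ to $\delta(S,\sigma)$ whenever $\sigma$ is quiet from $S$. By Lemma~\ref{uniform}, $\A$ rejects a word iff one of its suffixes labels a path inside a strongly connected component of $G$.

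Assume that $G$ is strongly connected. Then some edge, say labeled $a$, leads from $Q$ to a different set. So no $a$-transition is in $\alpha$, and some state $j$ is not in $\delta(Q,a)$. Let $p$ be the source of a $b$-transition in $\alpha$. Each of the $2^{n-1}$ sets that contain $j$ is entered by a $b$-edge. Yet $b$-edges leave only nonempty sets that avoid $p$, so there are at most $2^{n-1}-1$ of them, a contradiction.

Hence, every component has at most $2^n-2$ vertices. Embed each component injectively in one common set of $2^n-2$ states, with private copies of its edges as transitions. Add a further transition for every source, letter, and destination, and make all states initial. A run is accepting if it eventually uses only the transitions of a single component.
\end{proof}

On the other hand, only a vanishing fraction of the states can be saved.

\begin{theorem}\label{b near}
For every $n\geq 4$, there is an SD-tNBW over $\{a,b\}$ with $n$ states for which every complementing Muller automaton, and every equivalent HD Muller automaton, has at least $2^n-O(1.62^n)$ states.
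\end{theorem}

\begin{proof}
Let $\E_n$ have the state space $\mathbb{Z}_n$, initial state $0$, and transitions
\[
q\xrightarrow{a}q+1\ \text{ and }\ q\xrightarrow{b}0\ \text{ for all } q,\qquad q\xrightarrow{b}q\ \text{ for } q\notin\{0,1,2\}.
\]
Only $0\xrightarrow{b}0$ is in $\alpha$. Once a path has traversed $\alpha$, it coincides with a path on the same word from any given state. So $\E_n$ is uniform, by Lemma~\ref{uniform}.

For $0\leq p<n$, let $t_p=a^{n-p}ba^p$. For a nonempty set $S$, the word $t_p$ is quiet from $S$ iff $p\notin S$, and
\[
\delta(S,t_p)=(S\setminus\{p+1,p+2\})\cup\{p\}.
\]
We claim that a quiet word leads from every nonempty $S\neq\mathbb{Z}_n$ to $\{0\}$. If $S$ has two cyclically consecutive elements, then there is $p\notin S$ with $p+1,p+2\in S$, and $t_p$ shrinks $S$. Otherwise, $t_{q-1}$ just replaces an element $q$ by $q-1$. When $|S|\geq 2$, moving one element repeatedly in this way creates two consecutive elements. Finally, a power of $a$ takes a singleton to $\{0\}$.

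Consider the sets $T$ such that both $T$ and its complement have two cyclically consecutive elements. The sets with no two consecutive elements are counted by the Lucas numbers, so there are $2^n-O(1.62^n)$ such sets $T$.

List $T$ in cyclic order as $p_1,\ldots,p_k$, with $p_k+1,p_k+2\notin T$, and let $u_T=a^{p_1+1}t_{p_1}\cdots t_{p_k}$. No factor $t_{p_i}$ removes an element listed before $p_i$. Thus, $\delta(q,u_T)\supseteq T$ for all $q$. Moreover, $u_T$ is quiet from $0$, and $\delta(0,u_T)=T$.

Next, choose $p\notin T$ with $p+1,p+2\in T$. Concatenate the words $t_s$, for $s\notin T$, in the order $p,p-1,\ldots,p+3$. No factor changes the membership of a state $s$ whose factor comes later. So the concatenation is quiet from $T$, and from no state outside $T$. It leads from $T$ to a nonempty proper subset of $\mathbb{Z}_n$. We obtain $v_T$ by appending a quiet word from this set to $\{0\}$.

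Now, $u_Tv_T$ is quiet from $0$ and leads back to $\{0\}$, and $u_{T'}v_T$ is forcing when $T'\not\subseteq T$. The theorem follows from Lemma~\ref{fool}.
\end{proof}

\section{Semantically Deterministic co-B\"uchi Automata}

In this section we prove the bounds for SD-tNCWs. A transition is \emph{safe} if it is not in $\alpha$, and a path is safe if all its transitions are. We write $S\cdot u$ for the set of states in which safe paths from $S$ labeled $u$ end. A state $q$ \emph{survives} $u$ if $q\cdot u\neq\emptyset$. The word $u$ is \emph{live} if some state survives it, and is \emph{dead} otherwise.

For $n\geq 4$, let $\C_n$ be the tNCW over $\{a,b,c\}$ with state space $Q=\mathbb{Z}_n$, initial state $0$, and one transition for every source, letter, and destination. The safe transitions are
\[
\begin{array}{ll}
q\xrightarrow{a,c}q+1\ \text{ for all } q,\qquad & -1\xrightarrow{a}1,\\[1mm]
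q\xrightarrow{b}q\ \text{ for } q\notin\{-1,0,1\},\qquad & 1\xrightarrow{b}0,\qquad 0\xrightarrow{b}-1 .
\end{array}
\]
Let $\C'_n$ be its restriction to $\{a,b\}$. From every state, these automata accept exactly the words that have a suffix labeling an infinite safe path. So they are uniform, and they reject every word in which a dead word occurs infinitely often.

The safe $a$-transitions form a strongly connected graph with cycles of lengths $n$ and $n-1$. Hence, every sufficiently long power of $a$ leads from each state to all of $Q$. We use $z$ for such a power. If $y_1,y_2,\ldots$ are live, then $zy_1zy_2\cdots$ is accepted, as $z$ connects any two safe paths.

Our main notion is the following. We write $S\ex{u}T$ if
\[
S\cdot u=T\quad\text{and}\quad q\cdot u\not\subseteq T\ \text{ for every } q\notin S .
\]
Clearly, $S\ex{u}T$ and $T\ex{v}U$ imply $S\ex{uv}U$. Also, if $T\ex{v}\emptyset$, then the states that survive $v$ are exactly those outside $T$. We have four basic steps.
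\begin{itemize}
\item[(E1)] If $-1\notin S$ or $0\in S$, then $S\ex{a}S+1$.
\item[(E2)] If $-1\in S$, then $S\ex{b}S\cdot b$ and $|S\cdot b|=|S|-1$.
\item[(E3)] If $-2\in S$ and $-1,0\notin S$, then $S\ex{aa}(S+2)\cup\{1\}$.
\item[(E4)] For all $S$, we have $S\ex{c}S+1$.
\end{itemize}
Steps (E1) and (E4) are immediate, and (E2) holds since $b$ acts as an injective function on $Q\setminus\{-1\}$. In (E3), a state $q\notin S\cup\{-1\}$ reaches $q+2$, and the state $-1$ reaches $2$ via $1$. Both destinations are outside $(S+2)\cup\{1\}$.

The automaton also has a symmetry: $p\xrightarrow{\sigma}q$ is safe iff $-q\xrightarrow{\sigma}-p$ is safe. Let $S^*=\{-q: q\notin S\}$, and let $\tilde u$ be the reversal of $u$. Then
\begin{equation}\label{dual}
S\ex{u}T\quad\text{iff}\quad T^*\ex{\tilde u}S^* .
\end{equation}
Indeed, the left side makes three requirements on safe paths labeled $u$: none leads from $S$ to $Q\setminus T$, every state in $T$ is reached from $S$, and every state in $Q\setminus S$ reaches $Q\setminus T$. The symmetry preserves the first and exchanges the other two.

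Three sets have a special role:
\[
F=Q\setminus\{1\},\qquad Z=\{-1\}=F^*,\qquad P=\{-2\}.
\]
Note that $Q\ex{b}F$ and $Z\ex{b}\emptyset$, and that $P^*=Q\setminus\{2\}$. We call the sets other than $\emptyset$, $Z$, $F$, and $Q$ \emph{inner}. We will move between sets by shrinking to $P$, growing to $P^*$, and shrinking again.

\begin{lemma}\label{down}
For every nonempty $S\neq Z$, there is $d_S\in\{a,b\}^*$ with $S\ex{d_S}P$. Moreover, if $-1,0\in S$, then $-1$ survives $d_S$, and if $S=F$, then $0$ survives $d_S$ as well.
\end{lemma}

\begin{proof}
We distinguish three cases.

\emph{Case 1: $S$ does not contain both $-1$ and $0$.} Order the states as $0<1<\cdots<n-1$. Until the current set is $P$, read $a$ if it does not contain $-1$, and read $b$ otherwise. These are steps (E1) and (E2). An $a$-step adds $1$ to all elements without wrapping around, so the new set avoids $0$. It is not $Z$, as the old set was not $P$. A $b$-step is applied to a set that avoids $0$ and has at least two elements. It deletes the largest element, preserves the order of the others, and gives a set that avoids $-1$. So the set stays nonempty, different from $Z$, and in Case~1. Each step shrinks the set, or keeps its size and increases its largest element. Hence, we reach $P$. Note that the least element of $S$ survives.

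\emph{Case 2: $-1,0\in S$ and $S\neq F$.} As long as the current set contains $-2$, read $ab$. By (E1) and (E2), this shrinks the set, and there are safe paths $-1\to 0\to -1$ and $0\to 1\to 0$. When $-2$ is not in the set, read $a$, using (E1). The new set avoids $-1$, and its least element $0$ is reached from $-1$. Continue as in Case~1.

\emph{Case 3: $S=F$.} For $1\leq k\leq n-3$, steps (E1) and (E2) give $Q\setminus\{1,\ldots,k\}\ex{ab}Q\setminus\{1,\ldots,k+1\}$. Continuing with (E1), (E3), and (E2), we get
\[
F\ex{(ab)^{n-3}}\{-1,0\}\ex{a^{n-2}}\{-3,-2\}\ex{aa}\{-1,0,1\}\ex{b}\{-1,0\}.
\]
On the first $ab$, both $-1$ and $0$ reach $0$, via $1$. So each of them has a safe path that is in the states $0,-2,0,-1$ after the four displayed words. We append $d_{\{-1,0\}}$, which $-1$ survives by Case~2.
\end{proof}

\begin{lemma}\label{up}
There is $g\in a^*$ with $P\ex{g}P^*$. For every $T\notin\{Q,F\}$, there is $e_T\in\{a,b\}^*$ with $P^*\ex{e_T}T$. Moreover, if $0,1\notin T$, then $1\in 2\cdot e_T$, and if $T=Z$, then $0\in 2\cdot e_T$ as well.
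\end{lemma}

\begin{proof}
By (E3), the word $aa$ takes the cyclic interval of length $k\leq n-2$ that ends in $-2$ to the interval of length $k+1$ that ends in $1$. By (E1), the word $a^{n-3}$ then moves its end back to $-2$. Starting with $P$, we eventually get the interval of length $n-1$ that ends in $1$, which is $P^*$.

Let $e_T$ be the reversal of $d_{T^*}$, so $P^*\ex{e_T}T$ by (\ref{dual}). If $q\in T^*$ survives $d_{T^*}$, then it reaches $-2$, and by symmetry $-q\in 2\cdot e_T$. The last claims thus follow from Lemma~\ref{down}.
\end{proof}

Consequently,
\begin{equation}\label{link}
S\ex{d_Sge_T}T\qquad\text{for all } S\notin\{\emptyset,Z\} \text{ and } T\notin\{Q,F\}.
\end{equation}
Let $m=2^n-2$. A \emph{tour} is an enumeration $S_1,\ldots,S_m$ of the nonempty proper subsets of $Q$, together with words $x_0,\ldots,x_m$ such that
\[
Q\ex{x_0}S_1\ex{x_1}S_2\ex{x_2}\cdots\ex{x_{m-1}}S_m\ex{x_m}\emptyset .
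\]
A \emph{descent} in the tour is a pair $i<j$ with $S_j\subseteq S_i$.

\begin{lemma}\label{tour}
Over $\{a,b,c\}$, there is a tour with no descents. Over $\{a,b\}$, there is a tour in which $x_i\cdots x_{j-1}$ labels a safe cycle for every descent $i<j$.
\end{lemma}

\begin{proof}
By (E4), we have $Z\ex{c}\{0\}$ and $Q\setminus\{0\}\ex{c}F$. Together with (\ref{link}), this connects every two nonempty proper subsets of $Q$. Since $Q\ex{b}F$ and $Z\ex{b}\emptyset$, every enumeration extends to a tour over $\{a,b,c\}$. An enumeration by nondecreasing size has no descents.

Over $\{a,b\}$, let $S_1=F$ and $S_m=Z$, and list the inner sets between them by nondecreasing size. Let $x_0=x_m=b$, and $x_i=d_{S_i}ge_{S_{i+1}}$ for $1\leq i<m$. Consider a descent $i<j$, and let $y=x_i\cdots x_{j-1}$. Then $y=d_{S_i}y'e_{S_j}$, where $P\ex{y'}P^*$. This has two consequences.
\begin{itemize}
\item[(A)] If $q\in S_i$ survives $d_{S_i}$, then $q\cdot d_{S_i}=P$, and so $q\cdot y=S_j$.
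\item[(B)] If $q\notin S_i$, then $2\in q\cdot d_{S_i}y'$, and so $q\cdot y\supseteq 2\cdot e_{S_j}$.
\end{itemize}
By the order of the inner sets, $i=1$ or $j=m$. We use Lemmas~\ref{down} and~\ref{up}. If $i=1$, then $1\notin S_j$. When $0\in S_j$, (A) gives $0\in 0\cdot y$, and otherwise (B) gives $1\in 1\cdot y$. If $j=m$, then $-1\in S_i$. When $0\in S_i$, (A) gives $-1\in(-1)\cdot y$, and otherwise (B) gives $0\in 0\cdot y$.
\end{proof}

\subsection{Succinctness and Complementation}

For succinctness, two letters suffice against all acceptance conditions.

\begin{theorem}\label{c det}
Every HD or GFM Muller automaton equivalent to $\C'_n$ has at least $2^n-1$ states.
\end{theorem}

\begin{proof}
The prefixes and suffixes of a tour over $\{a,b\}$ give a word $u_S$ with $Q\cdot u_S=S$ for every $S\neq\emptyset$, and a word $v_T$ with $T\ex{v_T}\emptyset$ for every $T\neq Q$. Thus, $u_Sv_T$ is live iff $S\not\subseteq T$.

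Consider a finite Markov chain that works in rounds. In each round it picks a nonempty set $S$ uniformly at random and outputs $zu_S$. Only then does it pick, uniformly at random, a set $T$ with $S\not\subseteq T$, and output $v_Tz$. Every generated word is in $L(\C'_n)$. Let $\T$ be an equivalent HD or GFM automaton. Then some strategy that depends only on the past produces an accepting run of $\T$ with positive probability.

The choice of $T$ is made after the run on $zu_S$ is fixed. So the following hold with probability $1$. Every $S$ is picked infinitely often. Also, if infinitely many rounds pick $S$ and have the run in a state $q$ after $zu_S$, then every $T$ with $S\not\subseteq T$ is picked in infinitely many of these rounds. Fix an outcome with these properties in which the run $r$ is accepting, and choose such a state $q_S$ for every nonempty $S$.

If $|\T|<2^n-1$, then $q_S=q_T$ for nonempty sets with $S\not\subseteq T$. The set $\mathit{inf}(r)$ contains a path labeled $u_T$ to $q_T$, and a path labeled $v_T$ from $q_S$. By Proposition~\ref{path}, $\T$ accepts a word in which the dead word $u_Tv_T$ occurs infinitely often, a contradiction.
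\end{proof}

\begin{theorem}\label{c comp}
Every Muller automaton that complements $\C_n$, and every parity automaton that complements $\C'_n$, has at least $2^n-1$ states.
\end{theorem}

\begin{proof}
Let $\T$ be such an automaton, and assume that $|\T|\leq m$. Take the tour from Lemma~\ref{tour} for the relevant alphabet, let $w=x_0\cdots x_m$, and choose $z$ of length at least $|\T|$. As $w$ is dead, $\T$ has an accepting run on $(zw)^\omega$. We call its part on one factor $zw$ a \emph{round}.

In each round, some state $s$ repeats while $z$ is read, so the round contains a cycle from $s$ labeled by a power of $a$. Let $q_i$ be the state of the round after $zx_0\cdots x_{i-1}$. Two of $s,q_1,\ldots,q_m$ coincide. We change the round, keeping its first and last states, so that $w$ is replaced by a live word. Recall that every state outside $S_i$ survives $x_i\cdots x_m$.
\begin{enumerate}
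\item If $s=q_i$, insert $|z|$ copies of the cycle from $s$ at the position of $q_i$. The inserted word leads from $S_i$ to $Q$, so the new word is live.
\item If $q_i=q_j$, where $i<j$ is not a descent, repeat the cycle between the two positions. The new word $x_0\cdots x_{j-1}x_i\cdots x_m$ is live, as $S_j\not\subseteq S_i$.
\item If $q_i=q_j$, where $i<j$ is a descent, delete this cycle. The new word $x_0\cdots x_{i-1}x_j\cdots x_m$ is live, as $S_i\not\subseteq S_j$.
\end{enumerate}
After one such change in every round, we have a run on a word in $L(\C_n)$. We reach a contradiction by showing that this run is still accepting.

The first two changes preserve the set of transitions of a round. Over three letters there are no descents, so we are done. Over two letters, let $\pi$ be the even priority that is largest among those that the original run sees infinitely often. By Lemma~\ref{tour}, the label $y$ of a deleted cycle is such that $\C'_n$ accepts all words that end with $y^\omega$. So the largest priority on this cycle is odd. In all sufficiently late rounds no priority exceeds $\pi$, and hence the deleted cycles contain no transition of priority $\pi$. Thus, $\pi$ remains the largest priority seen infinitely often.
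\end{proof}

Proposition~\ref{upper} and Theorems~\ref{b two}, \ref{b three}, \ref{c det}, and~\ref{c comp} together prove Theorem~\ref{main}.

\subsection{Muller Targets over Two Letters}

Here too, the third letter is needed for complementation. Without it, the blow-up drops by exactly one state.

\begin{theorem}\label{c save}
For $n\geq 4$, the blow-up in complementing SD-tNCWs over $\{a,b\}$ by Muller automata is exactly $2^n-2$.
\end{theorem}

\begin{proof}
We start with the lower bound. Assume that $\T$ complements $\C'_n$ and $|\T|\leq 2^n-3$. Using (\ref{link}), build a word $w$ as in a tour, for the following sequence of sets: $F$, then two passes through the $2^n-4$ inner sets, each by nondecreasing size, and then $Z$. Choose $z$ of length at least $|\T|$, and take an accepting run on $(zw)^\omega$ that eventually repeats one finite sequence of rounds.

Consider a round, and define $s$ and the states at the listed sets as in Theorem~\ref{c comp}. If $s$ equals one of these states, or two states in the same pass coincide, we apply the first or the second change from that proof. Otherwise, each pass contains all the states of $\T$ except $s$. Then the state at $F$ occurs in the first pass and the state at $Z$ occurs in the second, giving two cycles at disjoint positions. Deleting either one makes $w$ live, since $F\not\subseteq S$ and $S\not\subseteq Z$ for every inner set $S$. We delete the first cycle in odd periods of the run and the second in even periods. The set of transitions traversed infinitely often is unchanged, so $\T$ accepts a word in $L(\C'_n)$, a contradiction.

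For the upper bound, let $\A$ be an SD-tNCW over $\{a,b\}$ with state space $Q$ of size $n$. By Proposition~\ref{upper}, we may assume that $\A$ is uniform. By K\"onig's lemma, it then rejects a word iff every suffix has a dead infix. If $Q\cdot a=Q\cdot b=Q$, then $\A$ accepts all words. If $Q\cdot\sigma=\emptyset$ for a letter $\sigma$, then $L(\A)$ is empty or consists of the words with finitely many $\sigma$'s. One state suffices in these cases. So assume that both sets are nonempty, and that $M=Q\cdot b$ misses a state $j$.

The tDCW of Proposition~\ref{upper} remains correct, by the same proof, if it starts in $M$ and a reset on $\sigma$ leads to $Q\cdot\sigma$. We are done unless it reaches all nonempty sets, so assume that it does. Then every set that contains $j$ is an \emph{$a$-image}, namely of the form $S\cdot a$. Applying this to $\{j\}$ and to the sets $\{j,p\}$, we see that the $n$ sets $q\cdot a$, for $q\in Q$, are $\{j\}$ and, for each $p\neq j$, one of $\{p\}$ and $\{j,p\}$.

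If all these sets were singletons, $a$ would preserve sizes and $Q$ would not be reachable. So one of them is $\{j,p\}$, and every $a$-image that contains $p$ contains $j$. Thus, neither $X=\{p\}$ nor $Q\setminus\{j\}$ is an $a$-image. As the latter set is reachable, $M=Q\setminus\{j\}$. Note that $X\neq M$ and $Q\cdot a=Q$.

The complementing automaton has as states all subsets of $Q$ except $Q$ and $M$, and it starts in $\emptyset$. It has the following transitions, whenever both ends are states:
\[
S\xrightarrow{\sigma}S\cdot\sigma,\qquad \emptyset\xrightarrow{b}X,\qquad\text{and the \emph{start} transitions } X\xrightarrow{\sigma}M\cdot\sigma .
\]
A run is accepting if it visits $\emptyset$ infinitely often and takes infinitely many start transitions. For totality, add transitions that an accepting run may take only finitely often.

Apart from those added for totality, all transitions into $X$ are labeled $b$. Consider a late start transition in an accepting run, such that no other start transition is taken before $\emptyset$ is reached. The word read from the preceding $b$ until this visit to $\emptyset$ is dead. So every accepted word has dead infixes arbitrarily late.

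Conversely, consider the sets $Q\cdot u$, for the prefixes $u$ of a dead word, and the last time that this set is $Q$ or $M$. It is then $M$, since $Q\cdot a=Q$ and $Q\cdot b=M$. It was entered on $b$, since $M$ is not an $a$-image. The automaton can wait in $\emptyset$ until this $b$, move to $X$, take a start transition, and follow the sets back to $\emptyset$. Repeating this, it accepts every word that $\A$ rejects.
\end{proof}

\section{Semantically Deterministic State-Based Automata}\label{state}

The general translation from transition-based to state-based acceptance doubles the state space, so it does not preserve exact bounds. Our examples need only one additional state.

\begin{theorem}
Let $n\geq 5$. Over every alphabet with at least three letters, the blow-up is exactly $2^{n-1}$ for the translations of an SD-NBW to an equivalent DBW, to an equivalent HD-NBW, and to a complementing NCW. The same holds with the B\"uchi and co-B\"uchi conditions exchanged.
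\end{theorem}

\begin{proof}
For the upper bounds, let $k=|\alpha|$. If $k=0$, the language is trivial. Otherwise, we adapt Proposition~\ref{upper}. The states are the nonempty sets of equivalent states outside $\alpha$, and the singletons $\{q\}$ with $q\in\alpha$. The latter form the new set $\alpha$. There are at most $2^{n-k}-1+k\leq 2^{n-1}$ states.

In the B\"uchi case, we move from $S$ to a singleton contained in $\delta(S,\sigma)\cap\alpha$ if there is one, and otherwise to $\delta(S,\sigma)$. In the co-B\"uchi case, let $U=\delta(S,\sigma)$ if $S\cap\alpha=\emptyset$, and otherwise let $U$ be the equivalence class that contains $\delta(S,\sigma)$. We move to $U\setminus\alpha$ if it is nonempty, and otherwise to a singleton contained in $U$. Correctness follows as in Proposition~\ref{upper}, and dualization gives the complement.

For the lower bounds, add to $\B'_{n-1}$ a copy of the state $n-1$, direct the $b$-transitions of both to the copy, and make the copy the only state in $\alpha$. In $\C_{n-1}$, keep only the safe transitions, and add a single state in $\alpha$, with transitions to and from all states on all letters. Both automata have $n$ states, are uniform, and keep their languages. Let $N=2^{n-1}-1$. Every target $\T$ has at least $N$ states, and its set $\alpha$ is nonempty, as its language is nontrivial. We show that $|\T|>N$.

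If $\T$ is an NCW that complements $\B'_{n-1}$, consider the $N$ distinct states $q_x$ from Theorem~\ref{b two}. If it is an HD-NCW equivalent to $\C_{n-1}$, consider the $N$ distinct states $q_S$ from Theorem~\ref{c det}. Each of them is visited infinitely often by an accepting run, so none is in $\alpha$.

Let $\T$ be an HD-NBW equivalent to $\B'_{n-1}$, with $|\T|=N$, and fix Eve's positional strategy from Theorem~\ref{b two}. From any state that is reached in a play, and for any $y\in V$, Adam can pick $y$ repeatedly until a state that forbids $y$ is reached. Indeed, otherwise a word that ends with $y^\omega$ is accepted. So all states are reached in plays, and each word is forbidden in exactly one state. Let $q\in\alpha$ forbid $y$. By totality, $q$ has a path labeled $y$, and from its end a power of $y$ leads back to $q$. Thus, $\T$ accepts a word that ends with $y^\omega$, a contradiction.

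Finally, let $\T$ be an NBW that complements $\C_{n-1}$. The word $c^{n-1}$ acts as the identity on safe paths. In the tour with no descents, insert $|\T|$ copies of it at each set $S_i$. In the proof of Theorem~\ref{c comp}, we can then choose $q_i$ as a state that repeats at the boundaries of these copies. Each of $s,q_1,\ldots,q_{N-1}$ lies on a cycle labeled by a power of $a$ or of $c$. As $\T$ rejects all words that end with $a^\omega$ or $c^\omega$, none of these states is in $\alpha$. By that proof, in some round they are pairwise distinct.
\end{proof}

\end{document}
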